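\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newcommand{\vp}{\varphi}

\title{List-coloring the Square of a Graph Away from Short Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{square} $G^2$ of a graph $G$, two vertices are joined when $G$ has a path of length 1 or 2 between them. Cranston and Kim proved that $\chi_l(G^2)\le 8$ for every connected subcubic graph except the Petersen graph. Cranston and Rabern extended this to $\chi_l(G^2)\le\Delta^2-1$ for connected non-Moore graphs with maximum degree $\Delta\ge3$. We show that lists this large are needed only at vertices on or adjacent to a cycle of length less than 300. At all other vertices, lists of size $\Delta^2-\Delta+1$ suffice. In particular, $\chi_l(G^2)\le7$ for every subcubic graph with girth at least 300, planar or not. The bound 7 also holds for almost every cubic graph.
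\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. The \emph{square} $G^2$ is obtained from $G$ by joining each pair of vertices at distance 2. A graph is \emph{subcubic} if its maximum degree is at most 3. Given a list $L(v)$ of colors for each vertex $v$, an \emph{$L$-coloring} is a proper coloring in which each vertex gets a color from its list. We write $\chi_l(G)$ for the least $k$ such that $G$ has an $L$-coloring for all lists of size $k$.

If $G$ has maximum degree $\Delta$, then greedy coloring gives $\chi_l(G^2)\le\Delta^2+1$. Equality holds for the \emph{Moore graphs}, the $\Delta$-regular graphs with $G^2=K_{\Delta^2+1}$. For $\Delta=3$ the only one is the Petersen graph. Cranston and Kim~\cite{CK} proved that $\chi_l(G^2)\le8$ for every other connected subcubic graph. They conjectured the bound $\Delta^2-1$ for connected non-Moore graphs with $\Delta\ge3$. Cranston and Rabern~\cite{CR} proved this conjecture, even for online list coloring and the Alon--Tarsi number. Theirs is the best general bound recorded in the 2026 version of the survey~\cite{survey}.

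Seven colors are known to suffice for several classes of subcubic graphs. Thomassen~\cite{Thomassen} proved that $\chi(G^2)\le7$ if $G$ is planar. For lists, the bound 7 holds if the maximum average degree is less than $\frac{14}5$~\cite{CK}, if $G$ is planar with girth at least 6~\cite{KL}, and more generally if $G$ is planar with no 5-cycle~\cite{KLNO}. None of these classes contains a cubic graph of large girth. For such graphs we know of no earlier bound below 8, even for ordinary coloring. We prove the following.

\begin{theorem}\label{girththm}
Let $\Delta\ge3$. If $G$ has maximum degree at most $\Delta$ and girth at least $300$, then $\chi_l(G^2)\le\Delta^2-\Delta+1$. In particular, if $G$ is subcubic with girth at least $300$, then $\chi_l(G^2)\le7$.
\end{theorem}

The theorem is of interest for small and moderate $\Delta$. As $\Delta\to\infty$, Alon and Mohar~\cite{AM} showed that girth 7 already gives $\chi(G^2)=O(\Delta^2/\log\Delta)$, and a theorem of Vu~\cite{Vu} gives the same order for lists.

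We cannot replace 8 by 7 for all subcubic graphs, even allowing finitely many exceptions: if $G$ contains the Petersen graph minus an edge, then $G^2$ contains $K_8$~\cite{CK}. However, the larger lists are needed only locally. Call a cycle \emph{short} if its length is less than 300.

\begin{theorem}\label{localthm}
Let $\Delta\ge3$, and let $G$ be a connected graph with maximum degree at most $\Delta$ that is not a $\Delta$-regular Moore graph. Suppose that $|L(v)|\ge\Delta^2-1$ for each vertex $v$ on or adjacent to a short cycle, and that $|L(v)|\ge\Delta^2-\Delta+1$ for every other vertex $v$. Then $G^2$ has an $L$-coloring.
\end{theorem}

Theorem~\ref{localthm} strengthens both the main theorem of~\cite{CK} and the list-coloring statement of~\cite{CR}. Our method also handles random graphs.

\begin{corollary}\label{randomcor}
Fix $\Delta\ge3$. With probability tending to $1$ as $N\to\infty$, a uniformly random $\Delta$-regular graph $G$ on $N$ vertices satisfies $\chi_l(G^2)\le\Delta^2-\Delta+1$.
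\end{corollary}

The proofs in~\cite{CK,CR} color greedily toward one subgraph and then finish there. We instead enlarge a partial coloring by shifting colors along a random chain of vertices. Recoloring along chains is an old idea, and large girth was exploited by Kostochka~\cite{Kostochka}, who showed that it forces $\chi(G)\le\Delta/2+2$. Our overall plan resembles the multi-step Vizing chains of Greb\'ik and Pikhurko~\cite{GP} and of Bernshteyn~\cite{Bernshteyn}. The induction in Lemma~\ref{augment} is of the kind used in the proof of the Local Lemma and by Rosenfeld~\cite{Rosenfeld}. The main new ingredient is the expansion inequality of Lemma~\ref{expand}.

Section~\ref{prelims} defines chains. Section~\ref{girthsec} proves Theorem~\ref{girththm} and Corollary~\ref{randomcor}. Section~\ref{generalsec} deduces Theorem~\ref{localthm} by localizing the arguments of~\cite{CK,CR}.

\section{Preliminaries}\label{prelims}

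As in~\cite{CR}, two vertices are \emph{linked} if they are adjacent in $G^2$. The words ``adjacent'', ``neighbor'' and ``distance'' refer to $G$. A \emph{partial coloring} is an $L$-coloring of an induced subgraph of $G^2$. A color is \emph{available} at an uncolored vertex $v$ if it is in $L(v)$ and is used on no vertex linked to $v$.

From here through Lemma~\ref{augment}, we fix an $N$-vertex graph $G$ as in Theorem~\ref{girththm}, lists of size exactly $k=\Delta^2-\Delta+1$, a partial coloring $\vp$, and an uncolored vertex $v_0$. We attach pendant trees so that every original vertex, and every neighbor of one, has degree $\Delta$. The new vertices are never colored.

Now each original vertex $v$ is linked to exactly $\Delta^2$ vertices, which split into $\Delta$ \emph{branches at $v$}. A branch consists of a neighbor $a$ of $v$, its \emph{center}, and the $\Delta-1$ other neighbors of $a$, its \emph{leaves}. The vertices of a branch are pairwise linked, and so are the $\Delta$ centers.

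A \emph{chain} of length $n\ge0$ is a sequence $Q=(v_0,v_1,\dots,v_n)$ of distinct vertices, with $v_1,\dots,v_n$ colored, that satisfies the following.
\begin{enumerate}
\item[(C1)] Consecutive vertices are linked, and for $0<i<n$ the vertices $v_{i-1}$ and $v_{i+1}$ lie in different branches at $v_i$.
\item[(C2)] If $|i-j|\ge3$, then $v_i$ and $v_j$ are not linked.
\item[(C3)] Giving $v_{i-1}$ the color $\vp(v_i)$ for $1\le i\le n$, and leaving $v_n$ uncolored, turns $\vp$ into a partial coloring $\vp_Q$.
\end{enumerate}
The chain is \emph{augmenting} if some color is available at $v_n$ under $\vp_Q$. In that case we can add $v_0$ to the set of colored vertices, changing colors only on $Q$.

We summarize the end of a chain by a \emph{state}. A state has a \emph{head} $v$, which is a colored vertex, an \emph{entry} $x$, which is linked to $v$, and one of three types. It is a \emph{step} if $x$ is a center at $v$, and it is either a \emph{jump} or a \emph{double step} if $x$ is a leaf at $v$. A chain of length $n\ge1$ has the following state, with head $v_n$.
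\begin{itemize}
\item If $v_{n-1}$ is at distance 2 from $v_n$, it is the jump with entry $v_{n-1}$.
\item If $n\ge2$ and $v_{n-2}v_{n-1}v_n$ is a path in $G$, it is the double step with entry $v_{n-2}$.
\item Otherwise it is the step with entry $v_{n-1}$.
\end{itemize}
A state with head $v$ and entry $x$ is \emph{live} if $\vp$ uses every color of $L(v)\setminus\{\vp(v)\}$ on some vertex other than $x$ that is linked to $v$.

For a colored vertex $v$, we classify the vertices $y$ linked to $v$. If $\vp(y)\in L(v)$ and this color appears exactly once on the vertices linked to $v$, then $y$ is \emph{single}. If $\vp(y)\in L(v)$ and it appears exactly twice, then $y$ is \emph{paired}, and the other vertex with this color is its \emph{partner}. In all other cases, including when $y$ is uncolored, $y$ is \emph{loose}. Partners lie in different branches, and the partner of a center is a leaf. The entry of a live state is never single.

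Let $\sigma$ be a live state with head $v$ and entry $x$, and let $a$ be the center of the branch containing $x$. The \emph{exits} of $\sigma$ are the single vertices outside this branch, together with the partner of $x$ if $x$ is paired. Each exit $y$ gives a \emph{successor} of $\sigma$, with head $y$.
\begin{itemize}
\item If $y$ is a leaf, the successor is the jump with entry $v$.
\item If $y$ is a center and $\sigma$ is a jump, it is the step with entry $v$.
\item If $y$ is a center and $\sigma$ is not a jump, it is the double step with entry $a$.
\end{itemize}
The successor determines $v$, so states with different heads have no common successor.

\begin{lemma}\label{extend}
Let $Q=(v_0,\dots,v_n)$ be a chain with $n\ge1$ that is not augmenting. Then its state $\sigma$ is live. For each exit $y$ of $\sigma$, either $(v_0,\dots,v_n,y)$ is a chain whose state is the corresponding successor, or $y$ is linked to some $v_j$ with $n+1-j\ge149$.
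\end{lemma}

\begin{proof}
Let $v=v_n$, and let $x$ be the entry of $\sigma$. By (C1), joining consecutive vertices of $Q$ by shortest paths gives a non-backtracking walk in $G$. So, by the girth, $v_{n-2}$ is linked to $v$ only if $\sigma$ is a double step. By (C2), the only vertices of $Q$ linked to $v$ are $x$ and $v_{n-1}$, which may coincide and which lie in the same branch. Hence passing from $\vp$ to $\vp_Q$ changes the multiset of colors on the vertices linked to $v$ in just two ways: it gains $\vp(v)$, and it loses one copy of $\vp(x)$ if $x$ is colored. As $Q$ is not augmenting, $\sigma$ is live.

It also follows that an exit $y$ is not in $Q$, and that under $\vp_Q$ it is the only vertex linked to $v$ with the color $\vp(y)\in L(v)$. So the longer sequence satisfies (C1) and (C3). If it satisfies (C2), then it is a chain with the stated state. Otherwise $y$ is linked to some $v_j$ with $j\le n-2$. Then $v_j$ and $y$ are joined by a path of length at most 2, and also by a non-backtracking walk of length between 3 and $2(n+1-j)$. Their union contains a cycle, so $2(n+1-j)+2\ge300$.
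\end{proof}

\section{Graphs with girth at least 300}\label{girthsec}

We first show that live states have more successors than they need, in a weighted sense. We then use this surplus to grow a random chain that rarely runs into itself.

Give each jump and each step weight 3. Give each double step weight 2 if $\Delta=3$, and weight 0 if $\Delta\ge4$. For a set $T$ of states, let $w(T)$ be its total weight. Let
\[
\lambda=11/10\ \text{ if }\Delta=3,\qquad \lambda=\Delta/3\ \text{ if }\Delta\ge4 .
\]

\begin{lemma}\label{expand}
If $T$ is a set of live states and $\Gamma(T)$ is the set of their successors, then $w(\Gamma(T))\ge\lambda\,w(T)$.
\end{lemma}

\begin{proof}
We may assume that $T$ is nonempty, that its states have positive weight, and that they have a common head $v$. Among the vertices linked to $v$, let there be $s$ single vertices, $p$ pairs of partners, and $q$ loose vertices. Let $t$ be the number of colors of $L(v)$ that appear at least three times on these vertices, so $q\ge3t$. Counting vertices gives $s+2p+q=\Delta^2$. Since the states are live, counting colors gives $s+p+t=\Delta^2-\Delta$. Thus $p+q-t=\Delta$, and therefore
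\begin{equation}\label{counts}
2t\le\Delta,\qquad s-q=\Delta^2-2\Delta-2t,\qquad 2p+q=2\Delta-q+2t\le2\Delta .
\end{equation}
Let $X$ be the set of entries of states in $T$, and let $r=|X|$. No entry is single, so $r\le2\Delta$. We will often use that a state of weight 3 with a paired entry has a successor of weight 3 at the partner.

\medskip
\textit{Case 1: $X$ lies in one branch $B$.}
Let $q'$ be the number of loose vertices in $X$. Each color counted by $t$ appears at least twice outside $B$, so $q\ge q'+2t$. By~\eqref{counts}, the number of single vertices outside $B$ is at least
\[
s-(\Delta-r)\ \ge\ \Delta(\Delta-3)+r+q'.
\]
These are exits of every state in $T$. The partners of entries give $r-q'$ further exits.

Suppose $\Delta=3$. We can assign two exits to each $x\in X$, using no exit twice: its partner and one single vertex if $x$ is paired, and two single vertices if $x$ is loose. If $T$ contains the jump with entry $x$, then the states with entry $x$ weigh at most 5, and the two exits give successors of total weight 6. Otherwise the states of $T$ with entry $x$ weigh at most 3, and the two exits give at least 4. So $w(\Gamma(T))\ge\frac65w(T)$.

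Suppose $\Delta\ge4$, so $w(T)=3r$. If $T$ contains a jump, then each exit gives a successor of weight 3, and there are at least $\Delta(\Delta-3)+2r\ge(\Delta-1)r$ exits. Otherwise $T$ consists of one step. At most $\Delta-1$ of its exits are centers, so at least $(\Delta-1)(\Delta-3)\ge\lambda$ are leaves.

\medskip
In the remaining cases $X$ meets at least two branches, so each single vertex is an exit of some state in $T$. Let $e$ be the number of single centers $b$ such that no jump in $T$ has its entry outside the branch of $b$. The other $s-e$ single vertices each give a successor of weight 3. If $T$ contains a jump, then $e\le1$.

\medskip
\textit{Case 2: $\Delta\ge4$.}
Counting partners and single vertices, we find at least
\[
(r-q)+(s-e)\ \ge\ r+\Delta(\Delta-3)-e
\]
successors of weight 3. If $T$ contains a jump, then $e\le1$ and $r\le2\Delta$, so this number is at least $\frac{\Delta^2-\Delta-1}{2\Delta}\,r\ge\lambda r$. Otherwise $X$ consists of centers, so $e\le\Delta-r$. The number is then at least $2r+\Delta(\Delta-4)\ge(\Delta-2)r\ge\lambda r$.

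\medskip
From now on $\Delta=3$. Then $t\le1$, $s-q=3-2t$, $s\ge3$, and $w(T)\le5r\le30$. Let $z$ be the number of centers that are not single, and let $S=w(\Gamma(T))-w(T)$. It suffices to show that
\begin{equation}\label{goal}
S\ge3,\qquad\text{or}\qquad S\ge2\ \text{ and }\ w(T)\le20 .
\end{equation}
Note that the states of $T$ other than jumps weigh at most $2r+z\le12+z$ in total.

\medskip
\textit{Case 3: $\Delta=3$ and $T$ contains no jump.}
Each entry belongs to just one state of $T$. A state with a paired entry has a successor at the partner of at least its own weight. The states with loose entries weigh at most $2q+z$. Each single center gives a successor of weight 2, and each single leaf gives one of weight 3. There are $s-(3-z)\ge z$ single leaves, so these successors weigh at least $2s+z$. Hence $S\ge2(s-q)\ge2$, while $w(T)\le15$.

\medskip
\textit{Case 4: $\Delta=3$ and $T$ contains a jump.}
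Let $h$ be the number of states in $T$ of weight 3 with a loose entry, so $h\le q$. Call a branch \emph{active} if it contains the entry of a step or double step in $T$. For a branch $B$, let $m(B)$ be the number of its leaves that are neither single nor paired with a center. Let $c(B)$ be the number of single centers outside $B$. Put
\[
\delta(B)=m(B)-c(B),\qquad D=\sum_{B\text{ active}}\delta(B).
\]

Each state of weight 3 with a paired entry, and each double step whose entry is paired with a center, has its own successor of equal weight at the partner. The other states of $T$ weigh at most $3h+2\sum_{B\text{ active}}m(B)$. The single vertices give $s-e$ successors of weight 3. In addition, each active branch $B$ gives $c(B)$ double steps, whose entry is the center of $B$ and whose heads are single centers. All these successors are distinct, so
\begin{equation}\label{surplus}
S\ge3(s-e-h)-2D .
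\end{equation}

We next bound $D$. Let $z'$ be the number of loose centers. A color counted by $t$ appears on at least two leaves, so $q\ge2t+z'$. By~\eqref{counts},
\[
\sum_B m(B)=(6-q+2t)-z-(z-z')\le6-2z=\sum_B c(B).
\]
Thus the three numbers $\delta(B)$ have sum at most 0, and each lies between $-2$ and 2. Hence $D\le2$.

Subcase 4.1: $t=0$. Here $s-h\ge3$. If $e=0$, then $S\ge5$ by~\eqref{surplus}. If $e=1$, then $S\ge2$. Moreover, $z\le2$ and all jumps in $T$ have their entries in one branch, so $w(T)\le6+14=20$.

Subcase 4.2: $t=1$. Here $s=q+1$. Let $Y$ be the set of vertices with the color counted by $t$. It has one vertex in each branch, and at least two of them are leaves. Since $p+q=4$, the non-single vertices outside $Y$ are either one pair of partners or one loose vertex. If $e=1$, then some leaf in $Y$ is not the entry of a jump in $T$. So in all cases $h+e\le q$, and~\eqref{surplus} gives $S\ge3$ whenever $D\le0$.

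Suppose $Y$ contains no center. Then either $z=0$ and every $c(B)$ is 2, or $z=1$ and $m(B)=1\le c(B)$ for every $B$. So $D\le0$.

Suppose instead that $Y$ contains the center $a$ of a branch $B_1$. Each other branch $B$ has $m(B)\ge1\ge c(B)$, so $\delta(B)\ge0$. If $a\in X$, then $B_1$ is active, so $D\le\sum_B\delta(B)\le0$. If $a\notin X$, then $h+e\le q-1$, so $S\ge6-4=2$. In this last situation $r\le4$, so $w(T)\le20$. This proves~\eqref{goal}.
\end{proof}

The set $F$ in the next lemma is needed only for Corollary~\ref{randomcor}.

\begin{lemma}\label{augment}
Let $F$ be a possibly empty set of vertices, each at distance at least $300+24\ln|F|$ from $v_0$. Then there is an augmenting chain that avoids $F$ and has length less than $149+12\ln N$.
\end{lemma}

\begin{proof}
Let $n^*=\lceil149+12\ln N\rceil$, and suppose that no augmenting chain of length less than $n^*$ avoids $F$. In particular, no color is available at $v_0$. Since $2k>\Delta^2$, some color of $L(v_0)$ appears on exactly one vertex $v_1$ linked to $v_0$. Then $(v_0,v_1)$ is a chain. Its state $\sigma_1$ has weight 3.

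By Lemma~\ref{expand} and the Max-Flow Min-Cut Theorem, each live state $\sigma$ can distribute an amount $\lambda w(\sigma)$ among its successors so that each state $\tau$ receives at most $w(\tau)$ in total. For live $\sigma$ of positive weight, let $P(\sigma,\tau)$ be the fraction of this amount sent to $\tau$. For all other $\sigma$, let $P(\sigma,\tau)=0$. Then $\sum_\sigma w(\sigma)P(\sigma,\tau)\le w(\tau)/\lambda$. Iterating gives
\begin{equation}\label{power}
w(\sigma)P^m(\sigma,\tau)\le\lambda^{-m}w(\tau).
\end{equation}

Run the Markov process $\sigma_1,\sigma_2,\dots$ with transition probabilities $P$, stopping if it reaches a state that is not live. It visits only states of positive weight. Let $v_n$ be the head of $\sigma_n$, when defined. We claim that for all $j\ge0$, all $m\ge149$, and every vertex $u$,
\begin{equation}\label{spread}
\Pr(v_{j+m}=u\mid v_0,\dots,v_j)\le\frac{200}{\Delta^2}\cdot1.1^{-m}.
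\end{equation}
To see this, condition also on $\sigma_{j+1}$ and sum~\eqref{power} over the states with head $u$. If $\Delta=3$, these states weigh $6\cdot3+3\cdot3+6\cdot2=39$, so the probability is at most $\frac{39}2\cdot1.1^{1-m}$. If $\Delta\ge4$, they weigh $3\Delta^2$, so it is at most $\Delta^2(\Delta/3)^{1-m}\le81\Delta^{-2}(4/3)^{5-m}$. Each of these bounds implies~\eqref{spread}.

Let $E_n$ be the event that for every $i\le n$ the sequence $(v_0,\dots,v_i)$ is defined and is a chain avoiding $F$. Let $\pi_n=\Pr(E_n)$, so $\pi_0=\pi_1=1$. We show by induction that $\pi_n\ge0.99\,\pi_{n-1}$ for $1\le n\le n^*$. We use $1.1\cdot0.99=1.089$ and the estimates
\[
1.089^{12}>\exp(1),\qquad 1.089^{149}>3.2\cdot10^5,\qquad \sum_{m\ge149}1.089^{-m}<4\cdot10^{-5}.
\]

Let $2\le n\le n^*$, and suppose $E_{n-1}$ holds. The chain $(v_0,\dots,v_{n-1})$ is not augmenting, so by Lemma~\ref{extend} the vertex $v_n$ is defined. By the same lemma, $E_n$ can fail in only two ways.

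First, $v_n$ may be linked to $v_{n-m}$ for some $m\ge149$. The event $E_{n-m}$ then holds, and $\pi_{n-m}\le0.99^{-m}\pi_{n-1}$ by induction. We apply~\eqref{spread} to the $\Delta^2$ vertices linked to $v_{n-m}$. This bounds the probability of such a failure by
\[
\sum_{149\le m\le n}200\cdot1.1^{-m}\,\pi_{n-m}\ \le\ 200\,\pi_{n-1}\sum_{m\ge149}1.089^{-m}\ \le\ 0.008\,\pi_{n-1}.
\]
Second, $v_n$ may lie in $F$. This requires $n\ge150+12\ln|F|$. By~\eqref{spread} with $j=0$, and since $\pi_{n-1}\ge0.99^n$, its probability is at most
\[
23|F|\cdot1.1^{-n}\ \le\ 23|F|\cdot1.089^{-n}\,\pi_{n-1}\ \le\ 0.001\,\pi_{n-1}.
\]
This completes the induction.

Finally, $v_{n^*}$ takes at most $N$ values, so~\eqref{spread} gives $0.99^{n^*}\le\pi_{n^*}\le23N\cdot1.1^{-n^*}$. Thus $1.089^{n^*}\le23N$. But $1.089^{n^*}>3.2\cdot10^5N$ by the choice of $n^*$, a contradiction.
\end{proof}

\begin{thmone}
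Let $\Delta\ge3$. If $G$ has maximum degree at most $\Delta$ and girth at least $300$, then $\chi_l(G^2)\le\Delta^2-\Delta+1$.
\end{thmone}

\begin{proof}
Take a partial coloring with as many colored vertices as possible. If some vertex $v_0$ is uncolored, then Lemma~\ref{augment} with $F=\emptyset$ gives an augmenting chain, and hence a larger partial coloring.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{randomcor}]
We use two standard facts about random $\Delta$-regular graphs. The expected number of cycles of each fixed length is bounded~\cite{Wormald}. With probability tending to 1, every ball of radius $\lfloor\frac15\log_{\Delta-1}N\rfloor$ contains at most one cycle~\cite[Lemma~2.1]{LS}. Assume the latter property. Let $F$ be the set of vertices on or adjacent to a short cycle. By Markov's inequality we may assume $|F|\le\sqrt{\ln N}$, and by Theorem~\ref{girththm} we may assume $F\ne\emptyset$.

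Let $Z$ be the set of vertices at distance less than $300+24\ln|F|$ from $F$. Let $J$ be the subgraph induced by $Z$ and its neighbors. Each component of $J$ has diameter $O(|F|(1+\ln|F|))=o(\ln N)$, so it has at most one cycle. In each component, order the vertices by increasing distance from the cycle, or from any vertex if there is no cycle. Each vertex has at most $\max\{4,\Delta\}$ earlier neighbors in $J^2$. So we can color $J^2$ greedily from any lists of size $\Delta^2-\Delta+1$. Keep only the colors on $Z$. This is a partial coloring of $G^2$.

Form $G'$ by deleting all edges of short cycles. By repeated use of Lemma~\ref{augment} in $G'$, we color all of $(G')^2$ without changing any color on $F$. Every edge of $G^2$ missing from $(G')^2$ has both ends in $F$, so the result is a proper coloring of $G^2$.
\end{proof}

\section{General graphs}\label{generalsec}

To prove Theorem~\ref{localthm}, we color the vertices near short cycles last. For this we need a form of the theorems of~\cite{CK,CR} in which the rest of the graph is already colored. The case analysis below is adapted from those two papers, and we begin by quoting two of their results. We write $\vee$ for the join of graphs.

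\begin{lemma}[Cranston and Kim~\cite{CK}]\label{clique}
If $G$ is connected, has maximum degree $\Delta\ge3$, and is not a Moore graph, then $G^2$ has no clique of size $\Delta^2$.
\end{lemma}

\begin{lemma}[Cranston and Rabern~\cite{CR}]\label{configs}
Each graph $J$ in (a)--(c) can be colored from any lists of sizes $d_J(v)-1$.
\begin{enumerate}
\item[(a)] $K_2\vee C_4$.
\item[(b)] The square of a $6$-cycle, and the square of a $7$-cycle with one pendant edge.
\item[(c)] For $n\ge8$, the square of a cycle $v_1\dots v_n$ with pendant edges $v_1u_1$ and $v_5u_5$; and, for $n=8$, this square with the edge $u_1u_5$ added.
\end{enumerate}
Moreover, (d) the graph $K_3\vee\overline{K_2}$ can be colored from any lists of sizes $4,3,3$ on the $K_3$ and $3,2$ on the other two vertices.
\end{lemma}

\begin{lemma}\label{k4}
Give $K_4\vee\overline{K_2}$ lists of size at least $4$ on the $K_4$ and at least $3$ on the other vertices $x,y$. If the lists on the $K_4$ are not all the same $4$-set, then there is a proper coloring from these lists.
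\end{lemma}

\begin{proof}
Shrink the lists to sizes exactly 4 and 3, keeping the four lists on the $K_4$ not all equal. If $x$ and $y$ share a color, use it on both. The remaining lists have size at least 3 and are not all the same 3-set, so Hall's Theorem applies.

Otherwise the lists of $x$ and $y$ contain six colors in total. Let $R$ be the union of the lists on the $K_4$, if this union has size 5. If it is larger, let $R$ be the list shared by three vertices of the $K_4$, or $\emptyset$ if there is none. Color $x$ and $y$ so that at least one of them avoids $R$. Now each list on the $K_4$ keeps at least two colors, any three keep at least three in total, and all four keep at least four. Again Hall's Theorem applies.
\end{proof}

\begin{lemma}\label{local}
Let $G$ and $L$ be as in Theorem~\ref{localthm}. Let $U$ be the set of vertices on or adjacent to a short cycle, and let $K$ be the vertex set of a component of $G[U]$. Every partial coloring that leaves $K$ uncolored can be extended to $K$.
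\end{lemma}

\begin{proof}
Suppose not. Call a vertex \emph{low} if it is linked to fewer than $\Delta^2$ vertices. Let $W\subseteq K$ contain both ends of an edge of $G$. We can color $K\setminus W$ greedily, in order of decreasing distance in $G[K]$ from that edge, since each vertex is linked to two uncolored vertices when its turn comes. Write $A(v)$ for the set of colors then available at $v\in W$. If $v$ is linked to $d$ vertices of $W$, then $|A(v)|\ge d-1$, and $|A(v)|\ge d$ if $v$ is low. We reach a contradiction whenever $G^2[W]$ can be colored from the sets $A(v)$.

In particular, no $v\in K$ that is linked to at most $\Delta^2-2$ vertices has a low neighbor $u\in K$, since we could take $W=\{u,v\}$. So every vertex of $K$ has degree $\Delta$, there is no triangle in $K$, and each vertex on a 4-cycle in $K$ is linked to exactly $\Delta^2-1$ vertices.

Let $C=v_1\dots v_n$ be a shortest cycle in $G[K]$, so $4\le n<300$. Every short cycle that meets $K$ lies in $K$, as do its neighbors. So no cycle meeting $K$ has length less than $n$. Let $V_i\subseteq K$ be the set of $\Delta-2$ neighbors of $v_i$ off $C$.

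\medskip
\textit{Case 1: $n\ge6$.}
Choose $u_1\in V_1$ and $u_5\in V_5$. Let $W$ be $V(C)$ if $n=6$, $V(C)\cup\{u_1\}$ if $n=7$, and $V(C)\cup\{u_1,u_5\}$ if $n\ge8$. Then $G^2[W]$ is a graph from Lemma~\ref{configs}(b) or (c), since any further link would create a cycle shorter than $C$.

\medskip
\textit{Case 2: $n=4$.}
Every $v_i$ is low. Let $Z$ consist of $V(C)$ and the vertices of $K$ linked to all of $C$. By Lemma~\ref{k4}, $Z$ is a clique in $G^2$. Each vertex of each $V_i$ is linked to at least three vertices of $C$, so it lies in $Z$ by Lemma~\ref{configs}(d).

Let $u\in V_1$. Since $v_1$ is linked to $\Delta^2-1$ vertices, $u$ is not adjacent to $v_3$. Hence $u$ has a neighbor $u'\in V_3$. So $u$ lies on a 5-cycle, and its neighbors lie in $K$. Each neighbor $x\notin\{v_1,u'\}$ of $u$ is linked to $v_1$, $u$ and $u'$. If $x$ were not linked to some $v_j$, then Lemma~\ref{configs}(d) would apply to $W=\{v_1,u,u',v_j,x\}$. So $x\in Z$. Thus $Z$ contains $v_1$ and every vertex linked to it, contradicting Lemma~\ref{clique}.

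\medskip
\textit{Case 3: $n=5$.}
Suppose first that, for every 5-cycle in $K$, each neighbor off the cycle is linked to all five of its vertices. Call a path $abcd$ \emph{closed} if it lies on a 5-cycle in $K$. If $abcd$ is closed and $f\ne c$ is a neighbor of $d$, then $f$ is linked to $b$, so $bcdf$ is closed. Starting along $C$ and applying this three times, we see that every path with at most three edges starting at $v_1$ lies on a 5-cycle in $K$. So every vertex of $G$ lies in $K$ and is within distance 2 of $v_1$. Then $G$ is $\Delta$-regular with girth 5 and $\Delta^2+1$ vertices, so it is a Moore graph, a contradiction.

Hence we may choose $C$ so that a vertex of some $V_i$ \emph{misses} (is not linked to) a vertex of $C$. Take subscripts modulo 5. A vertex of $V_i$ can miss $v_j$ only if $j=i\pm2$, and it does so exactly when it has no neighbor in $V_j$. The edges between $V_i$ and $V_j$ form a matching, and $|V_i|=|V_j|$. Therefore
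\begin{equation}\label{miss}
\text{if a vertex of $V_i$ misses $v_j$, then a vertex of $V_j$ misses $v_i$.}
\end{equation}

Subcase 3.1: A vertex of some $V_i$ misses exactly one vertex of $C$. Say $u\in V_1$ misses only $v_3$. By~\eqref{miss}, some $u'\in V_3$ misses $v_1$. Take $W=V(C)\cup\{u,u'\}$. Then $|A(u')|\ge2$ and $|A(v_2)|\ge5$, and coloring $u'$ does not affect $A(v_1)$. Two different colors on $u'$ cannot both reduce $A(v_2)$ to the same 4-set. So we can color $u'$ so that $v_1$ and $v_2$ are not left with the same 4-set. Now Lemma~\ref{k4} applies, with $\{x,y\}=\{u,v_3\}$.

Subcase 3.2: No such vertex exists. By~\eqref{miss}, each $V_i$ contains a vertex $u_i$ that misses both $v_{i-2}$ and $v_{i+2}$. No $u_i$ is linked to $u_{i+1}$, since otherwise these two vertices and $v_{i-1},\dots,v_{i+2}$ would induce $K_2\vee C_4$. We finish as in~\cite[Lemma~10]{CK}. Take $W=V(C)\cup\{u_1,\dots,u_5\}$. Then $|A(v_i)|\ge6$, and each $u_i$ keeps at least two colors however the other $u_j$ are colored. We use a standard observation: if two unlinked vertices have nonempty lists with total size more than $|A(v)|$, then they can be colored so that $v$ loses at most one color. (Use a common color, or a color outside $A(v)$.) We discard surplus colors from $A(v)$ before applying it.

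Suppose $A(u_1)$ and $A(v_3)$ share a color. Use it on both, and color $u_2,u_3,u_4$ greedily. Now $u_5,v_2,v_1$ have at least $2,3,4$ colors, so we can color $u_5$ and $v_2$ leaving $v_1$ with three. Then $v_4,v_5,v_1$ have at least $1,2,3$ colors, and we finish greedily. By symmetry, we may assume $A(u_i)\cap A(v_{i\pm2})=\emptyset$ for all $i$.

Suppose $A(u_1)$ and $A(u_2)$ share a color. It is in neither $A(v_3)$ nor $A(v_5)$. Use it on both, and color $u_4,u_5$ greedily. Now $u_3,v_5,v_2$ have at least $2,4,5$ colors, so we can color $u_3$ and $v_5$ leaving $v_2$ with four. Then $v_4,v_3,v_1,v_2$ have at least $2,3,3,4$ colors, and we finish greedily. So we may also assume $A(u_i)\cap A(u_{i+1})=\emptyset$ for all $i$.

We now verify Hall's condition for giving all ten vertices distinct colors. Any three of the $u_i$ include a consecutive pair, so they have at least four colors in total. All five have at least five, since a color is available at no more than two of them. A set containing some $v_i$ has at least six colors. A set of at least seven vertices contains a pair $u_i,v_{i+2}$, so it has at least eight. A set of at least nine contains a triple $u_i,u_{i+1},v_{i+3}$, so it has at least ten. Thus we can color $W$, a contradiction.
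\end{proof}

\begin{thmtwo}
Let $\Delta\ge3$, and let $G$ be a connected graph with maximum degree at most $\Delta$ that is not a $\Delta$-regular Moore graph. If the lists have size at least $\Delta^2-1$ at vertices on or adjacent to short cycles, and at least $\Delta^2-\Delta+1$ elsewhere, then $G^2$ has an $L$-coloring.
\end{thmtwo}

\begin{proof}
Let $U$ be as in Lemma~\ref{local}. Form $G'$ by deleting every vertex that lies on a short cycle. By Theorem~\ref{girththm}, $(G')^2$ has an $L$-coloring. Two vertices outside $U$ that are linked in $G$ are also linked in $G'$. So by keeping only the colors outside $U$, we get a partial coloring of $G^2$. Now apply Lemma~\ref{local} to the components of $G[U]$, one at a time.
\end{proof}

\section{Efficient Algorithms}

For fixed $\Delta$, the coloring in Theorem~\ref{girththm} can be found deterministically in polynomial time. By Lemma~\ref{augment}, each uncolored vertex starts an augmenting chain of length $O(\log N)$. Each vertex of a chain is linked to the previous one, so there are only $\Delta^{O(\log N)}=N^{O(\log\Delta)}$ sequences to test. After $N$ augmentations, every vertex is colored.

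\section{Future Work}

We have not tried to optimize the constant 300, but our method needs the girth to be large. Theorem~\ref{girththm} fails for girth 5, as the Petersen graph shows. For girth 6, the incidence graph of a projective plane of order $\Delta-1$ has a clique of size $\Delta^2-\Delta+1$ in its square. So a positive answer to the next question would be sharp whenever such a plane exists.

\begin{question}
Does every graph $G$ with maximum degree $\Delta\ge3$ and girth at least $6$ satisfy $\chi_l(G^2)\le\Delta^2-\Delta+1$?
\end{question}

We do not know whether 7 is best possible for subcubic graphs of large girth. Since our proof recolors vertices, it gives no improvement on~\cite{CR} for online list coloring or the Alon--Tarsi number. It also does not settle the question of Cranston and Kim~\cite{CK} on whether lists of size 7 suffice for the squares of all planar subcubic graphs.

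\end{document}
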